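\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\normC}[2]{\norm{#1}_{C^{#2}}}

\title{A short proof of the rigidity of the Suris potential\\
in the Frenkel--Kontorova model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Fierobe and Tsodikovich: near a Suris
potential of small eccentricity, every rationally integrable potential is a
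Suris potential. We subtract the Suris potential with the same first two
harmonics, and test the remainder against a single invariant curve, selected by
its largest Fourier coefficient. The argument needs neither KAM theory nor a
Riesz basis, and it lowers the required number of derivatives from at least
$23$ to $6$.
\end{abstract}

\section{Introduction and Main Results}\label{sec:intro}

\subsection{Standard maps and the Frenkel--Kontorova model}

Consider a chain of particles on a line, joined by springs and placed in a
$1$-periodic \emph{potential} $V$. Its equilibria are the sequences
$(x_k)_{k\in\Z}$ with
\[
x_{k+1}-2x_k+x_{k-1}=V'(x_k).
\]
This is the \emph{Frenkel--Kontorova model}. Setting $y_k=x_k-x_{k-1}$ turns
equilibria into orbits of the \emph{standard map}
\begin{equation}\label{eq:standard}
F_V(x,y)=\bigl(x+y+V'(x),\;y+V'(x)\bigr),
\end{equation}
an area-preserving twist map of the cylinder $\R/\Z\times\R$. For constant $V$,
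every horizontal circle is invariant. We are concerned with the potentials for
which the invariant curves with rational rotation numbers survive.

\subsection{Standard maps of Suris type}

Suris \cite{Suris} found a four-parameter family of periodic potentials for
which $F_V$ has a first integral. We write it in complex form, using the
notation $e(x)=e^{2\pi ix}$.

\begin{definition}\label{def:Suris}
Let $a=A+iB$ and $b=C+iD$ be complex numbers with
$\varepsilon:=\sqrt{|a|^2+|b|^2}\le\frac14$. The \emph{Suris potential} with
parameters $a,b$ is
\[
V_{a,b}(x)=\frac1\pi\int_0^x\arctan
\frac{\im\bigl(a\,e(\xi)+b\,e(2\xi)\bigr)}
     {1-\re\bigl(a\,e(\xi)+b\,e(2\xi)\bigr)}\,d\xi ,
\]
and $\varepsilon$ is its \emph{eccentricity}.
\end{definition}

The real parameters $A,B,C,D$ and the terminology are those of \cite{FT}. Since
$F_V$ depends only on $V'$, the phrase ``$V$ is a Suris potential'' is always
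meant up to an additive constant.

For small $\varepsilon$, a Suris map is \emph{rationally integrable} in
$[\frac16,\frac13]$: each rational number in this interval is the rotation
number of an invariant curve of periodic orbits (see Definition~\ref{def:RI}
and Proposition~\ref{prop:angle}). Fierobe and Tsodikovich proved a local
converse.

\begin{theorem}[Fierobe--Tsodikovich {\cite[Theorem 2]{FT}}]\label{thm:FT}
For some integer $r\ge23$ and some $\varepsilon_*,\delta>0$, the following
holds. Let $V_S$ be a Suris potential of eccentricity in $(0,\varepsilon_*)$,
and let $V$ be a potential with $\normC{V-V_S}{r}\le\delta$. If $F_V$ is
rationally integrable in $[\frac16,\frac13]$, then $V$ is a Suris potential.
\end{theorem}

Our purpose is to give a short, self-contained proof. It uses only the rotation
numbers
\begin{equation}\label{eq:omega}
\omega_n=\frac{\lfloor n/3\rfloor}{n},\qquad n\ge3,
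\end{equation}
which satisfy $\frac15\le\omega_n\le\frac13$ and
$|\omega_n-\frac13|<\frac1n$. The following statement therefore contains
Theorem~\ref{thm:FT}.

\begin{theorem}\label{thm:main}
There are $\varepsilon_*,\delta>0$ for which the following holds. Let $V_S$ be
a Suris potential of eccentricity in $[0,\varepsilon_*)$, and let $V$ be a
$1$-periodic $C^6$ potential with $\normC{V-V_S}{6}\le\delta$. Suppose that for
every $n\ge3$ the map $F_V$ has an invariant curve of rotation number
$\omega_n$ consisting of periodic orbits. Then $V$ is a Suris potential.
\end{theorem}

Results of this kind originate in the work of Avila, De Simoi and Kaloshin
\cite{ADK} on billiards near ellipses, continued in \cite{KS,Koval}. Their
principle is that a preserved curve of period $n$ makes a deformed $n$-th
Fourier coefficient of the perturbation quadratically small, and that
interpolation turns this into rigidity. We keep this principle. From \cite{FT}
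we keep the formulae for the invariant curves and their angle coordinates, the
shape of the deformed Fourier modes, and the idea of using rotation numbers
within $O(1/n)$ of a fixed rational number.

The proof in \cite{FT} constructs a Riesz basis, confines the perturbed orbits
by the KAM theorem, estimates their deviation in action-angle coordinates,
proves an orthogonality relation between low and high modes, and ends with a
minimization over the Suris family. We replace these steps by three
observations.
\begin{enumerate}
\item The derivative of a Suris potential is the imaginary part of a logarithm.
This gives a formula for the Suris potential $U$ that has the same first two
harmonics as $V$.
\item Orbits on invariant curves minimize the action. Using this for both $U$
and $V$ gives the quadratic estimate, with no information on where the curves
of $F_V$ lie.
\item In a suitable coordinate, the \emph{largest} Fourier coefficient of $V-U$
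is at most twice the corresponding deformed coefficient. So the quadratic
estimate is needed at that one index only, and no operator has to be inverted.
\end{enumerate}

The work closest to ours in method is Huang's recent paper \cite{Huang} on
billiards near noncircular ellipses, with perturbations bounded in $H^r$,
$r>11/2$. It already combines an exact choice of the reference ellipse, a
calibration estimate with the same factor $n^2$ as in our
Proposition~\ref{prop:action}, a sequence of rotation numbers like
\eqref{eq:omega}, and Fourier interpolation. We claim no priority for these
devices. Supremum norms of Fourier coefficients, with weights, were used for
spectral rigidity in \cite{DKW}. What we add is the explicit normalization, the
reduction to one coefficient, and the resulting short proof for standard maps.
No result of these papers is used below. Apart from elementary analysis, we
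rely only on Birkhoff's graph theorem.

\medskip
\textbf{Structure of the paper:} Section~\ref{sec:twist} contains the facts we
need about invariant curves. In Section~\ref{sec:angle} we compute the first
harmonics and the angle coordinates for a Suris potential. Deformed Fourier
coefficients are compared with ordinary ones in Section~\ref{sec:Fourier}, and
bounded through the action in Section~\ref{sec:action}.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.

\section{Twist maps of the cylinder}\label{sec:twist}

This section is classical. Throughout the paper, periodic means $1$-periodic,
$\widehat u(m)=\int_0^1u(x)e(-mx)\,dx$, and $K$ stands for absolute constants
that may change from line to line. We denote by $\mathcal H$ the group of
increasing homeomorphisms $g$ of $\R$ with $g(x+1)=g(x)+1$.

Let $V$ be a periodic $C^2$ potential. An \emph{invariant curve} of $F_V$ is a
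non-contractible simple closed curve that $F_V$ maps onto itself. Birkhoff's
theorem (see \cite[Chapter I]{Herman}) states that such a curve is the graph of
a periodic Lipschitz function $f$. On the graph, $F_V$ acts by
$g=\id+f+V'\in\mathcal H$. The second component of \eqref{eq:standard} gives
$f\circ g=g-\id$, that is, $f=\id-g^{-1}$. We arrive at the well-known equation
\cite{McMillan,Herman}
\begin{equation}\label{eq:g}
g(x)+g^{-1}(x)=2x+V'(x).
\end{equation}
Conversely, if $g\in\mathcal H$ solves \eqref{eq:g}, then the graph of
$\id-g^{-1}$ is invariant and $F_V$ acts on it by $g$. The rotation number of
the curve is that of $g$. The curve has rotation number $p/n$ and consists of
periodic orbits exactly when $g^n=\id+p$. Here $p/n$ need not be in lowest
terms.

\begin{definition}\label{def:RI}
We call $F_V$ \emph{rationally integrable} in an interval $I$ if every rational
number in $I$ is the rotation number of an invariant curve of $F_V$ that
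consists of periodic orbits.
\end{definition}

The generating function of $F_V$ is $H_V(x,x')=\frac12(x'-x)^2+V(x)$. The next
lemma is Weierstrass' argument showing that orbits on an invariant graph
minimize the action; compare \cite{MMS}.

\begin{lemma}\label{lem:calibration}
Let $g\in\mathcal H$ solve \eqref{eq:g}, and put
\[
E_g(x,x')=\int_{g(x)}^{x'}\bigl(g^{-1}(t)-x\bigr)\,dt .
\]
Then $E_g\ge0$ and $E_g(x,g(x))=0$. Given $p\in\Z$ and $n\ge1$, the sum
\[
\sum_{k=0}^{n-1}(H_V-E_g)(z_k,z_{k+1})
\]
takes the same value for all real $z_0,\dots,z_n$ with $z_n=z_0+p$.
\end{lemma}

\begin{proof}
The number $E_g(x,x')$ is the area enclosed by the graph of $g$ and the
horizontal and vertical lines through $(x,x')$. It is thus nonnegative, it
vanishes when $x'=g(x)$, and it also equals
$\int_{g^{-1}(x')}^{x}(g(t)-x')\,dt$. The two integrals give
$\partial_2E_g=g^{-1}(x')-x$ and $\partial_1E_g=g(x)-x'$. With $f=\id-g^{-1}$,
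equation \eqref{eq:g} yields
\[
\partial_1(H_V-E_g)=-f(x),\qquad \partial_2(H_V-E_g)=f(x').
\]
Hence $(H_V-E_g)(x,x')=c+\int_x^{x'}f$ for a constant $c$. As $f$ is periodic,
the sum equals $nc+p\int_0^1f$.
\end{proof}

\section{Angle coordinates for the Suris map}\label{sec:angle}

We need two facts about the Suris family. Both come from the function
\[
P(x)=1-a\,e(x)-b\,e(2x).
\]
Its real part is positive, and Definition~\ref{def:Suris} says that
\begin{equation}\label{eq:polar}
P=|P|\,e^{-i\pi V_{a,b}'},\qquad\text{that is,}\qquad
V_{a,b}'=-\frac1\pi\im\log P .
\end{equation}

\subsection{The first two harmonics}

\begin{lemma}\label{lem:harmonics}
The potential $V_{a,b}$ is periodic, $\normC{V_{a,b}}{6}\le K\varepsilon$, and
\[
2\pi i\,\widehat{V_{a,b}'}(1)=a,\qquad
2\pi i\,\widehat{V_{a,b}'}(2)=b+\tfrac12a^2 .
\]
\end{lemma}

\begin{proof}
On the closed unit disc we have
$-\log(1-az-bz^2)=az+(b+\frac12a^2)z^2+\cdots$. By \eqref{eq:polar}, this gives
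the two coefficients, and shows that $V_{a,b}'$ has mean zero. The bound holds
because $V_{a,b}(x)$ is smooth in $(a,b,x)$ and $V_{0,0}=0$.
\end{proof}

\subsection{Invariant curves and their linearization}

\begin{proposition}\label{prop:angle}
If $\varepsilon$ is small enough, there are diffeomorphisms
$\theta_\omega\in\mathcal H$, $\omega\in[\frac16,\frac13]$, smooth in
$(\omega,x)$, such that
$g_\omega(x)=\theta_\omega^{-1}(\theta_\omega(x)+\omega)$ solves \eqref{eq:g}
for $V=V_{a,b}$, and
\begin{equation}\label{eq:theta}
\normC{\theta_\omega-\id}{6}\le K\varepsilon,\qquad
\normC{\partial_\omega\theta_\omega}{3}\le K\varepsilon,\qquad
\tfrac23\le\theta_\omega'\le\tfrac43 .
\end{equation}
\end{proposition}

\begin{proof}
Write $V=V_{a,b}$. Up to sign, Suris' first integral is the symmetric function
\[
J(x,x')=\re\bigl(e(x'-x)-a\,e(x)-a\,e(x')-b\,e(x+x')\bigr).
\]
The terms containing $x'$ add up to $e(x'-x)P(x)$, so by \eqref{eq:polar}
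\[
J(x,x')=|P(x)|\cos2\pi\bigl(x'-x-\tfrac12V'(x)\bigr)-\re\bigl(a\,e(x)\bigr).
\]
Let $\rho\in[\frac18,\frac38]$. For small $\varepsilon$, the solutions $x'$ of
$J(x,x')=\cos2\pi\rho$ are, modulo $1$,
\[
g_\pm(x)=x+\frac{V'(x)}2\pm\frac{\alpha(x)}{2\pi},\qquad
\alpha(x)=\arccos\frac{\cos2\pi\rho+\re(a\,e(x))}{|P(x)|}.
\]
Since $g_\pm(x)=x\pm\rho+O(\varepsilon)$, the point $g_+(x)$ is the only
solution in $(x,x+\frac12)$, and $g_-(x)$ is the only one in $(x-\frac12,x)$.
The symmetry of $J$ then shows that $x'=g_+(x)$ if and only if $x=g_-(x')$.
Thus $g_+\in\mathcal H$ and $g_-=g_+^{-1}$. As $g_++g_-=2\,\id+V'$, the map
$g_+$ solves \eqref{eq:g}.

Put $R=|P|\sin\alpha>0$, so that $\partial_2J(x,g_\pm(x))=\mp2\pi R(x)$. By
symmetry,
\[
\partial_1J(x,g_+(x))=\partial_2J(g_+(x),x)=2\pi R(g_+(x)).
\]
Differentiating $J(x,g_+(x))=\cos2\pi\rho$ now gives
$R(g_+(x))=R(x)g_+'(x)$. Therefore
\[
\theta(x)=\int_0^x\frac{dt}{R(t)}\Big/\int_0^1\frac{dt}{R(t)}
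\]
satisfies $(\theta\circ g_+)'=\theta'$. In other words,
$\theta\circ g_+=\theta+\omega$, where $\omega=\theta(g_+(0))$.

Both $\theta$ and $\omega$ depend smoothly on $(a,b,\rho)$, and for $a=b=0$ we
have $\theta=\id$ and $\omega=\rho$. For small $\varepsilon$, the implicit
function theorem lets us use $\omega\in[\frac16,\frac13]$ as a parameter in
place of $\rho$. The function $\theta_\omega(x)-x$ is then smooth in
$(a,b,\omega,x)$, periodic in $x$, and identically zero when $a=b=0$. So each
of its derivatives in $(\omega,x)$ is uniformly $O(\varepsilon)$, which gives
\eqref{eq:theta}.
\end{proof}

\section{Deformed Fourier coefficients}\label{sec:Fourier}

In this section and the next, $U$ is a Suris potential of small eccentricity
$\varepsilon$, the maps $\theta_\omega$ and $g_\omega$ are attached to $U$ by
Proposition~\ref{prop:angle}, and $W$ is a real periodic $C^2$ function.

\begin{definition}\label{def:cn}
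Put $h_n=\id$ for $n=0,1,2$, and $h_n=\theta_{\omega_n}$ for $n\ge3$. The
\emph{deformed Fourier coefficients} of $W$ are
\[
c_n(W)=\int_0^1W(x)\,e(-nh_n(x))\,h_n'(x)\,dx,\qquad n\ge0 .
\]
\end{definition}

We compare them with the ordinary coefficients of $W$ in the coordinate
$h_3=\theta_{1/3}$. By \eqref{eq:theta}, the derivatives of $h_3^{-1}$ of
orders $1$ to $6$ are bounded by an absolute constant.

\begin{proposition}\label{prop:Fourier}
If $\varepsilon$ is smaller than an absolute constant, then
$w=W\circ h_3^{-1}$ satisfies
\[
|c_n(W)-\widehat w(n)|\le\tfrac12\max_{m\in\Z}|\widehat w(m)|
\qquad\text{for all }n\ge0 .
\]
\end{proposition}

\begin{proof}
We have $\normC{h_n-h_3}{3}\le K\varepsilon/(n+1)$. For $n\le2$ this follows
from the first bound in \eqref{eq:theta}, and for $n\ge3$ from the second one,
since $|\omega_n-\frac13|<\frac1n$. Hence the periodic functions
\[
\varphi_n=(h_n-h_3)\circ h_3^{-1},\qquad
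\sigma_n=e(-n\varphi_n)\,(1+\varphi_n')-1
\]
satisfy $\normC{\varphi_n}{3}\le K\varepsilon/(n+1)$ and
$\normC{\sigma_n}{2}\le K\varepsilon$. The last bound gives
$\sum_m|\widehat{\sigma_n}(m)|\le K\varepsilon$, which is at most $\frac12$ for
small $\varepsilon$, uniformly in $n$. It remains to substitute $t=h_3(x)$, so
that $h_n(x)=t+\varphi_n(t)$:
\[
c_n(W)-\widehat w(n)=\int_0^1w(t)\,\sigma_n(t)\,e(-nt)\,dt
=\sum_{m\in\Z}\widehat{\sigma_n}(m)\,\widehat w(n-m).\qedhere
\]
\end{proof}

\section{Action estimates}\label{sec:action}

We now show that an invariant curve of the perturbed map makes one deformed
coefficient quadratically small. No smallness of $W$ is needed here.

\begin{proposition}\label{prop:action}
Let $n\ge3$. If $F_{U+W}$ has an invariant curve of rotation number $\omega_n$
consisting of periodic orbits, then
\[
|c_n(W)|\le4n^2\norm{W'}_\infty^2 .
\]
\end{proposition}

\begin{proof}
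Let $p=\lfloor n/3\rfloor$ and $g=g_{\omega_n}$, and let
$\tilde g\in\mathcal H$ be the map induced by $F_{U+W}$ on the given curve.
Then $g^n=\tilde g^n=\id+p$. Apply Lemma~\ref{lem:calibration} to $(U,g)$ and
to $(U+W,\tilde g)$, and subtract. We obtain a constant $\kappa$ such that
\begin{equation}\label{eq:difference}
\sum_{k=0}^{n-1}W(z_k)-\kappa
=\sum_{k=0}^{n-1}(E_{\tilde g}-E_g)(z_k,z_{k+1})
\qquad\text{whenever }z_n=z_0+p .
\end{equation}
Fix $x\in\R$. We use \eqref{eq:difference} for the two orbits $x_k=g^k(x)$ and
$\tilde x_k=\tilde g^k(x)$. On the first, $E_g$ vanishes, so
\[
G(x):=\sum_{k=0}^{n-1}W(g^k(x))-\kappa\ge0 .
\]
On the second, $E_{\tilde g}$ vanishes. This gives a formula for $\kappa$, and
hence
\begin{equation}\label{eq:G}
G(x)=\sum_{k=0}^{n-1}\bigl(W(x_k)-W(\tilde x_k)\bigr)
-\sum_{k=0}^{n-1}E_g(\tilde x_k,\tilde x_{k+1}).
\end{equation}

We estimate both sums in terms of
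$s=\sum_{k=0}^{n-1}|\tilde x_{k+1}-g(\tilde x_k)|$. Since
$h_n\circ g^j=h_n+j\omega_n$, the last bound in \eqref{eq:theta} gives
$\frac12\le(g^j)'\le2$ for all $j\in\Z$. Therefore, for $0\le k\le n$,
\[
|\tilde x_k-x_k|\le\sum_{j=0}^{k-1}
\bigl|g^{k-1-j}(\tilde x_{j+1})-g^{k-1-j}(g(\tilde x_j))\bigr|\le2s .
\]
Also $(g^{-1})'\ge\frac12$ implies $E_g(z,z')\ge\frac14(z'-g(z))^2$. By the
Cauchy--Schwarz inequality, the second sum in \eqref{eq:G} is then at least
$s^2/(4n)$. Maximizing over $s$, we get
\[
0\le G(x)\le2ns\norm{W'}_\infty-\frac{s^2}{4n}\le4n^3\norm{W'}_\infty^2 .
\]

Finally, the complex measure $e(-nh_n)\,dh_n$ on $\R/\Z$ has total mass $0$ and
total variation $1$. It is invariant under $g$, because $n\omega_n\in\Z$. The
integral of $G$ against it is therefore $n\,c_n(W)$, and
$n|c_n(W)|\le\norm{G}_\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

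Let $\eta=\varepsilon_*+\delta$, which we will choose small. By
Lemma~\ref{lem:harmonics}, $\normC{V}{6}\le K\eta$. Define
\[
a=2\pi i\,\widehat{V'}(1),\qquad b=2\pi i\,\widehat{V'}(2)-\tfrac12a^2,
\qquad U=V_{a,b}.
\]
The eccentricity of $U$ is at most $K\eta$, so
Propositions~\ref{prop:Fourier} and \ref{prop:action} apply to $U$ when $\eta$
is small. After adding a constant to $V$, we may assume that $W=V-U$ has mean
zero. Lemma~\ref{lem:harmonics} gives
\[
c_0(W)=c_1(W)=c_2(W)=0,\qquad \normC{W}{6}\le K\eta .
\]
We have to prove that $W=0$. Put
\[
w=W\circ h_3^{-1},\qquad M=\max_{m\in\Z}|\widehat w(m)|,\qquad
L=\norm{w^{(6)}}_\infty\le K\eta ,
\]
and suppose that $M>0$. Since $w$ is real and its coefficients tend to zero,
$M=|\widehat w(n)|$ for some $n\ge0$. Proposition~\ref{prop:Fourier} gives
$|c_n(W)|\ge M/2$, so $n\ge3$. By Proposition~\ref{prop:action} and
$h_3'\le\frac43$,
\begin{equation}\label{eq:quadratic}
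M\le8n^2\norm{W'}_\infty^2\le15\,n^2\norm{w'}_\infty^2 .
\end{equation}

Integration by parts gives $|\widehat w(m)|\le Lm^{-6}$ for $m\ge1$. Define $N$
by $MN^6=L$. Taking $m=n$ shows that $N\ge n\ge3$. Splitting the Fourier series
of $w'$ at $N$, we find
\[
\norm{w'}_\infty\le4\pi\Bigl(M\sum_{1\le m\le N}m+L\sum_{m>N}m^{-5}\Bigr)
\le4\pi\bigl(MN^2+LN^{-4}\bigr)=8\pi MN^2 .
\]
Inserting this and $n\le N$ into \eqref{eq:quadratic} yields
\[
M\le960\pi^2M^2N^6=960\pi^2LM\le K\eta M ,
\]
which is impossible once $K\eta<1$. Hence $M=0$, so $W=0$, and $V$ is the Suris
potential $V_{a,b}$. \qed

\end{document}
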